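\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Prob}{\mathbf{P}}

\title{A Short Proof of Product Mixing in the Alternating Group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Eberhard's one-sided product-mixing theorem, with the optimal density hypothesis: if $X,Y,Z\subset A_n$ have densities $\alpha,\beta,\gamma$ and
\[
  \min(\alpha\beta,\alpha\gamma,\beta\gamma)\gg n^{-1}\log n,
\]
then $xy\in Z$ for at least $(1-o(1))\alpha\beta\gamma|A_n|^2$ pairs $(x,y)\in X\times Y$. The original theorem has $(\log n)^7$ in place of $\log n$. Following Keevash, Lifshitz, and Minzer, we reduce the problem to bounding the negative entries of a matrix. Their bound rests on hypercontractivity for the symmetric group. We obtain a sharp bound in a few lines by averaging over transpositions.
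\end{abstract}

\section{Introduction}

If $X,Y,Z$ are subsets of a finite group $G$ with densities $\alpha,\beta,\gamma$, then $\langle 1_X*1_Y,1_Z\rangle$ is the proportion of pairs $(x,y)\in G^2$ with $x\in X$, $y\in Y$, and $xy\in Z$. A product-mixing theorem compares this proportion with the value $\alpha\beta\gamma$ expected of random sets. Gowers~\cite{gowers} showed that the two differ by at most $(\alpha\beta\gamma/m)^{1/2}$ when every nontrivial irreducible representation of $G$ has dimension at least $m$. For three sets of equal density in $A_n$, this is useful down to density $n^{-1/3}$. Eberhard~\cite{eberhard} showed that sparser sets may have far too many solutions, but that they cannot have too few until the density is close to $n^{-1/2}$.

\begin{theorem}[Eberhard]\label{eberhard}
Subsets $X,Y,Z\subset A_n$ with densities $\alpha,\beta,\gamma$ satisfy
\[
  \langle 1_X*1_Y,1_Z\rangle\geq(1-o(1))\alpha\beta\gamma
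\]
whenever $\min(\alpha\beta,\alpha\gamma,\beta\gamma)\gg(\log n)^7/n$.
\end{theorem}

Here $u\gg v$ means that $u/v\to\infty$. We give a simpler proof of this theorem, and the proof yields the following stronger statement.

\begin{theorem}\label{main}
Let $n\geq9$, let $X,Y,Z\subset A_n$ have densities $\alpha,\beta,\gamma>0$, and put $\delta=\min(\alpha\beta,\alpha\gamma,\beta\gamma)$. Then
\[
  \langle 1_X*1_Y,1_Z\rangle\geq\left(1-10\sqrt{\frac{\log n}{\delta n}}\right)\alpha\beta\gamma.
\]
In particular the conclusion of Theorem~\ref{eberhard} holds whenever $\delta\gg(\log n)/n$.
\end{theorem}

An example in Section~\ref{sec:example} shows that the condition $\delta\gg(\log n)/n$ cannot be weakened. The proof, in Sections~\ref{sec:fourier}--\ref{sec:proof}, does not depend on that section.

Theorem~\ref{main} implies that if $xy=z$ has no solutions in $X\times Y\times Z$, then one of the three sets has density at most $10\sqrt{(\log n)/n}$. A bound of this order was first proved by Keevash, Lifshitz, and Minzer~\cite{klm}, as part of a structure theory that also determines the largest product-free subsets of $A_n$ for large $n$.

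We know of two earlier approaches to Theorem~\ref{eberhard}. Both start from the observation, credited in~\cite{eberhard} to Ellis and Green, that only the standard representation causes trouble in Gowers's argument. Eberhard treats its contribution using the permanent inequality of Carlen, Lieb, and Loss~\cite{cll}, entropy subadditivity, a Bernstein inequality, and a dyadic decomposition with several cases. Keevash, Lifshitz, and Minzer~\cite[Section~3]{klm} write the contribution in terms of three $n\times n$ matrices, and split each matrix according to the signs of its entries. They bound the negative parts, up to an unspecified power of a logarithm, by applying the global hypercontractive inequality of Filmus, Kindler, Lifshitz, and Minzer~\cite{fklm} to the associated linear functions on $S_n$. The reduction in this second approach is short, but the inequality it relies on is a substantial theorem.

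We keep the Ellis--Green reduction, and we take from~\cite{klm} both the splitting by sign and the choice of linear function. Our contribution is to notice that only one tail of this function matters, and that this tail has an elementary Gaussian bound because all the coefficients have the same sign. The bound comes from a one-sided version of Chatterjee's exchangeable-pair computation~\cite{chatterjee}, which we give in full. No hypercontractivity, permanent inequality, entropy, or decomposition by size is needed. Beyond Parseval's identity and the basics of representation theory, we quote only the classical list of the smallest representations of $S_n$, as both earlier proofs do.

\medskip
\emph{Notation.} Permutations act on $\Omega=\{1,\dots,n\}$ on the left. Integrals over a group are averages, so that $\langle f,g\rangle=\int f\overline g$ and $f*g(z)=\int f(x)g(x^{-1}z)\,dx$. For matrices we use the unnormalized Hilbert--Schmidt inner product $\langle R,S\rangle=\tr(RS^*)$ and norm $\|R\|=(\sum_{i,j}|R_{ij}|^2)^{1/2}$. For real $a$ we put $a^+=\max(a,0)$ and $a^-=\max(-a,0)$, and for a real matrix $R$ we define $R^-$ entrywise. Logarithms are natural.

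\section{An example at the threshold}\label{sec:example}

We show here that one-sided mixing can fail when $\delta$ is any fixed multiple of $(\log n)/n$. The case $K=1/4$ below is the product-free triple of~\cite{klm}, which derives from the construction of Kedlaya~\cite{kedlaya} and Crane. The general case is a small variation.

\begin{proposition}\label{prop:example}
Fix $K\geq1/4$. For large $n$ there are $X,Y,Z\subset A_n$ with $\delta\geq K(\log n)/n$ and
\[
  \langle 1_X*1_Y,1_Z\rangle\leq\left(1-\frac1{4K}+o(1)\right)\alpha\beta\gamma.
\]
\end{proposition}

\begin{proof}
Choose $S\subset T\subset\Omega$ of sizes $s=\lceil\frac12\sqrt{n\log n}\rceil$ and $t=\lceil\sqrt{Kn\log n}\rceil$, and let
\[
  X=\{x\in A_n: x(S)\cap S=\emptyset\},\qquad Y=Z=\{y\in A_n:y(1)\in T\}.
\]
Then $\beta=\gamma=t/n$ and $\alpha=\prod_{k=0}^{s-1}(1-\frac{s}{n-k})=n^{-1/4+o(1)}$. Hence $\delta=t^2/n^2\geq K(\log n)/n$ for large $n$.

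Let $x\in X$ and $y\in Y$ be uniform and independent. The set $X$ is invariant under left and right multiplication by even permutations fixing $S$ pointwise. So for $i\in S$ we have $\Prob(x(i)\in T)=(t-s)/(n-s)$. For $i\notin S$ the probabilities $\Prob(x(i)\in T)$ are all equal and have sum at most $t$, so each is at most $t/(n-s)$. Since $y(1)$ is uniform in $T$,
\[
  \frac{\langle 1_X*1_Y,1_Z\rangle}{\alpha\beta}
  =\Prob\bigl(x(y(1))\in T\bigr)
  \leq\frac st\cdot\frac{t-s}{n-s}+\frac{t-s}t\cdot\frac t{n-s}
  =\left(1-\frac{s^2}{t^2}\right)\frac{n}{n-s}\,\gamma.\qedhere
\]
\end{proof}

\section{Reduction to the standard representation}\label{sec:fourier}

This section is the usual Fourier-analytic reduction, written in matrix form. From now on $n\geq9$ and $X,Y,Z$ are as in Theorem~\ref{main}.

Let $\xi$ run over the irreducible unitary representations of $A_n$, write $d_\xi$ for the dimension of $\xi$, and put $\hat f(\xi)=\int f(x)\xi(x)\,dx$. The convolution rule and Parseval's identity read
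\[
  \widehat{f*g}(\xi)=\hat f(\xi)\hat g(\xi),\qquad
  \langle f,g\rangle=\sum_\xi d_\xi\langle\hat f(\xi),\hat g(\xi)\rangle.
\]
We will also use the following consequence of Cauchy--Schwarz, valid for square matrices of any size:
\begin{equation}\label{cs}
  |\langle RS,T\rangle|\leq\|R\|\,\|S\|\,\|T\|.
\end{equation}

Let $P(\pi)$ be the permutation matrix with entries $P(\pi)_{ij}=1_{\pi(j)=i}$. Its restriction to the vectors with sum zero is the standard representation $\sigma$, which has dimension $n-1$ and is irreducible on $A_n$. For $n\geq9$, the only irreducible representations of $S_n$ of dimension less than $n(n-3)/2$ are $1$, $\sigma$, and their products with the sign character~\cite[Result~2]{rasala}. By Frobenius reciprocity, each $\xi$ occurs in the restriction of an irreducible representation of $S_n$ of dimension at most $2d_\xi$. Therefore
\begin{equation}\label{dimension}
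  d_\xi\geq n(n-3)/4\geq n^2/9\qquad(\xi\neq1,\sigma).
\end{equation}

Let $J$ be the all-ones matrix, and define the real matrix
\[
  M_X=\frac1{|X|}\sum_{x\in X}\bigl(P(x)-J/n\bigr).
\]
Its $(i,j)$ entry is $\Prob(x(j)=i)-1/n$, where $x$ is uniform in $X$. Define $M_Y$ and $M_Z$ in the same way.

\begin{lemma}\label{lem:fourier}
We have
\begin{equation}\label{norms}
  (n-1)\|M_X\|^2\leq1/\alpha,\qquad(n-1)\|M_Y\|^2\leq1/\beta,\qquad(n-1)\|M_Z\|^2\leq1/\gamma,
\end{equation}
and
\begin{equation}\label{expansion}
  \frac{\langle 1_X*1_Y,1_Z\rangle}{\alpha\beta\gamma}
  \geq1+(n-1)\langle M_XM_Y,M_Z\rangle-\frac3{n\sqrt{\alpha\beta\gamma}}.
\end{equation}
\end{lemma}

\begin{proof}
Put $f=1_X/\alpha$, $g=1_Y/\beta$, and $h=1_Z/\gamma$. The matrix $P(x)-J/n$ kills the constant vectors and acts as $\sigma(x)$ on their orthogonal complement. So in a suitable orthonormal basis $M_X,M_Y,M_Z$ become $0\oplus\hat f(\sigma)$, $0\oplus\hat g(\sigma)$, $0\oplus\hat h(\sigma)$. Parseval gives $\sum_\xi d_\xi\|\hat f(\xi)\|^2=1/\alpha$, and likewise for $g$ and $h$. This proves~\eqref{norms}.

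The left side of~\eqref{expansion} equals $\sum_\xi d_\xi\langle\hat f(\xi)\hat g(\xi),\hat h(\xi)\rangle$, and the terms $\xi=1$ and $\xi=\sigma$ are the first two terms on the right. For every other $\xi$, Parseval and~\eqref{dimension} give $\|\hat f(\xi)\|\leq3/(n\sqrt\alpha)$. By~\eqref{cs} and Cauchy--Schwarz, the absolute values of the remaining terms therefore add up to at most
\[
  \frac3{n\sqrt\alpha}\sum_\xi d_\xi\|\hat g(\xi)\|\,\|\hat h(\xi)\|\leq\frac3{n\sqrt{\alpha\beta\gamma}}.\qedhere
\]
\end{proof}

The bounds~\eqref{norms} are essentially attained by a point stabilizer, for which $\alpha=1/n$ and $\|M_X\|=1$. In that example, however, nearly all of the norm comes from one positive entry. We will see that the negative entries always obey a much better bound. This is enough, because a negative product of three entries must have a negative factor.

\section{Concentration from below}\label{sec:concentration}

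The aim of this section is the following estimate, which sharpens the bound on the negative part in~\cite{klm}.

\begin{theorem}\label{thm:negative}
If $X\subset A_n$ has density $\alpha>0$, then
\[
  \|M_X^-\|^2\leq\frac{4\log(2/\alpha)}n.
\]
\end{theorem}

We deduce it from an exponential moment bound, as one does for the level-$1$ inequality on the discrete cube (see~\cite[Chapter~5]{odonnell}).

\begin{lemma}\label{lem:moment}
Let $W=(w_{ij})$ be an $n\times n$ matrix with nonnegative entries, and define $F$ on $S_n$ by
\[
  F(\pi)=-\langle W,P(\pi)-J/n\rangle=\frac1n\sum_{i,j}w_{ij}-\sum_iw_{\pi(i)i}.
\]
Then for all $\lambda\geq0$,
\[
  \int_{S_n}e^{\lambda F}\leq\exp\bigl(\lambda^2\|W\|^2/n\bigr).
\]
\end{lemma}

The idea is that a transposition replaces two terms of $\sum_iw_{\pi(i)i}$ by two new terms. As $W$ is nonnegative, the sum rises by at most the total of the new terms, and these run evenly over the entries of $W$ whatever $\pi$ is.

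The techniques involved are known. The identity~\eqref{mean} below and the use of a differential inequality come from Chatterjee~\cite[Proposition~1.1]{chatterjee}. Keeping only the positive parts of the differences is standard in work on modified log-Sobolev inequalities, and Polaczyk~\cite[Section~3]{polaczyk} uses the same pointwise bound on the differences in studying the opposite tail.

\begin{proof}
For $i,j\in\Omega$ let $\tau_{ij}$ be the transposition of $i$ and $j$, or the identity if $i=j$, and put
\[
  D_{ij}(\pi)=F(\pi)-F(\pi\tau_{ij})=w_{\pi(j)i}+w_{\pi(i)j}-w_{\pi(i)i}-w_{\pi(j)j}.
\]
Summing over all $n^2$ ordered pairs gives
\begin{equation}\label{mean}
  \sum_{i,j}D_{ij}=2nF.
\end{equation}
Since $W$ is nonnegative, we also have, for every $\pi$,
\begin{equation}\label{squares}
  \sum_{i,j}D_{ij}^+(\pi)^2\leq\sum_{i,j}\bigl(2w_{\pi(j)i}^2+2w_{\pi(i)j}^2\bigr)=4\|W\|^2.
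\end{equation}
The substitution $\pi\mapsto\pi\tau_{ij}$ turns $D_{ij}$ into $-D_{ij}$ and $F$ into $F-D_{ij}$, so $\int D_{ij}^-e^{\lambda F}=\int D_{ij}^+e^{\lambda(F-D_{ij})}$. Using $1-e^{-u}\leq u$, we get
\begin{equation}\label{swap}
  \int D_{ij}e^{\lambda F}=\int D_{ij}^+\bigl(1-e^{-\lambda D_{ij}}\bigr)e^{\lambda F}\leq\lambda\int(D_{ij}^+)^2e^{\lambda F}.
\end{equation}
Now let $m(\lambda)=\int e^{\lambda F}$. Summing~\eqref{swap} over $i,j$ and applying~\eqref{mean} and~\eqref{squares} gives
\[
  2n\,m'(\lambda)\leq4\lambda\|W\|^2m(\lambda)\qquad(\lambda\geq0).
\]
Thus $(\log m)'(\lambda)\leq2\lambda\|W\|^2/n$. Since $m(0)=1$, integrating proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:negative}]
Apply the lemma with $W=M_X^-$, and write $v=\|W\|^2$. The average of $F$ over $X$ is $-\langle M_X^-,M_X\rangle=v$. As $X$ has density $\alpha/2$ in $S_n$, Jensen's inequality on $X$ gives
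\[
  \frac\alpha2\,e^{\lambda v}\leq\int_{S_n}1_Xe^{\lambda F}\leq\int_{S_n}e^{\lambda F}\leq e^{\lambda^2v/n}.
\]
Taking $\lambda=n/2$ yields $nv/4\leq\log(2/\alpha)$.
\end{proof}

\section{Bounding the middle term in~\eqref{expansion}}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{main}]
All real numbers $a,b,c$ satisfy
\[
  -abc\leq a^-|b|\,|c|+|a|\,b^-|c|+|a|\,|b|\,c^-,
\]
since if the left side is positive then one of $a,b,c$ is negative. Apply this to each term of
\[
  \langle M_XM_Y,M_Z\rangle=\sum_{i,j,k}(M_X)_{ij}(M_Y)_{jk}(M_Z)_{ik},
\]
and bound the three resulting sums by~\eqref{cs}. Taking absolute values of entries does not change the norm, so
\[
  -\langle M_XM_Y,M_Z\rangle\leq\|M_X^-\|\,\|M_Y\|\,\|M_Z\|+\|M_X\|\,\|M_Y^-\|\,\|M_Z\|+\|M_X\|\,\|M_Y\|\,\|M_Z^-\|.
\]
We use Theorem~\ref{thm:negative} for the negative parts and~\eqref{norms} for the other factors. Then~\eqref{expansion} becomes
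\begin{equation}\label{final}
  \frac{\langle 1_X*1_Y,1_Z\rangle}{\alpha\beta\gamma}
  \geq1-2\sqrt{\frac{\log(2/\alpha)}{\beta\gamma n}}-2\sqrt{\frac{\log(2/\beta)}{\alpha\gamma n}}-2\sqrt{\frac{\log(2/\gamma)}{\alpha\beta n}}-\frac3{n\sqrt{\alpha\beta\gamma}}.
\end{equation}

If $\delta<1/n$, the lower bound claimed in the theorem is negative and there is nothing to prove. Otherwise $\alpha,\beta,\gamma\geq1/n$ and $\alpha\beta\gamma\geq\delta/n$. The right side of~\eqref{final} is then at least
\[
  1-\frac{6\sqrt{\log(2n)}+3}{\sqrt{\delta n}}\geq1-10\sqrt{\frac{\log n}{\delta n}},
\]
where the last step uses $n\geq9$.
\end{proof}

\section{Open questions}

For a single product-free set, Theorem~\ref{main} gives the density bound $10\sqrt{(\log n)/n}$, whereas the maximum density has order $n^{-1/2}$ by~\cite{klm}. Proposition~\ref{prop:example} shows that a mixing theorem for arbitrary triples cannot close this gap. Is there a proof of the bound $O(n^{-1/2})$ as short as the argument above?

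Eberhard~\cite{eberhard} asked whether one-sided mixing below Gowers's threshold also occurs in $\mathrm{SL}_2(p)$. Our argument does not address this, since all nontrivial irreducible representations of that group have comparable dimension, so there is no single term to isolate. One may still ask which other $2$-transitive groups satisfy an analogue of Theorem~\ref{thm:negative}.

\end{document}
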